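\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\de}{\partial}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Darboux Theorems for Higher Antibrackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Darboux theorem for Batalin--Vilkovisky operators of every order $k\ge3$. If the top antibracket of an odd square-zero operator satisfies an algebraic nondegeneracy condition at one point, then near that point the whole operator has constant coefficients, after a change of coordinates and conjugation by a function. The condition is generic in dimension $n|n$ as soon as $2n\ge 3k+C\log k$, where $C$ is an absolute constant. Likewise, a generalized Poisson structure of even degree $k$ whose value at a point is generic is locally constant in every dimension $N\ge 3k+C\log k$. This last bound is sharp up to the logarithmic term.

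\medskip\noindent
\emph{Key words:} higher brackets; Batalin--Vilkovisky operators; generalized Poisson structures; Koszul complex

\noindent\emph{Mathematics Subject Classification:} 58A50; 53D17; 17B70; 13D02
\end{abstract}

\section{Introduction}

The Batalin--Vilkovisky quantization of a gauge theory \cite{BV} is governed by an odd second order operator $\Delta$ of square zero, and by the antibracket that measures how far $\Delta$ is from a derivation. In practice one writes both objects with constant coefficients, in terms of fields and antifields. What justifies this is the Darboux theorem of odd symplectic geometry: when the antibracket is nondegenerate, $\Delta$ is locally the standard odd Laplacian, up to the choice of a density \cite{Kh,Sch}.

An odd square-zero operator of higher order has a whole hierarchy of antibrackets, which goes back to Koszul \cite{Kos} and forms a strong homotopy Lie algebra \cite{Ak,AD,BDA,Kr}. Such operators have been proposed as the basis of a more general quantization scheme \cite{BBD}. The algebra of the hierarchy is by now well understood. In particular, Manetti and Ricciardi \cite{MR} expressed it by universal Lie formulas, whose coefficients were recently determined in \cite{MMRZ}. These results hold for every operator, and they leave open the geometric question: what do square-zero operators of order $k\ge3$ look like, and how many of them are there locally? As far as we know, no counterpart of the Darboux theorem has been available.

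The same question arises on ordinary manifolds for the generalized Poisson structures of de Azc\'arraga, Perelomov and P\'erez Bueno \cite{APP}, i.e., even multivector fields $P$ with $[P,P]=0$, and for their inhomogeneous version \cite{KV}. Normal forms are known when the Jacobi identity is replaced by conditions that also constrain the tensor pointwise. Nambu tensors of degree at least three are decomposable \cite{AG,Gau}, and Bering \cite{Ber} obtained a Darboux-like theorem from a weakening of the Nambu identity. The equation $[P,P]=0$, on the other hand, puts no restriction on the value of $P$ at a point. Michor and Vaisman \cite{MV} asked under which conditions such a structure is integrable, in the sense of having constant coefficients in suitable coordinates.

In this paper we answer both questions for generic brackets in sufficiently large dimension. Since tensors of degree $k\ge3$ have continuous moduli, one might expect these moduli to vary from point to point, as they can for closed differential forms. We show that the Jacobi identity forces them to be constant, and moreover produces a canonical flat affine structure. For multivector fields this phenomenon begins at dimension $3k+O(\log k)$.

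The proof has two parts. The geometric part uses torsion-free connections in the manner of the classical theory of $G$-structures \cite{Gui}; see \cite{LIL} for a recent application of that theory to closed forms of constant linear type. Constancy of the type is for us a conclusion. The algebraic part, which takes most of the work, shows that the partial derivatives of a generic form have only trivial syzygies in low degree. It belongs to the circle of problems about generic forms studied in \cite{HL,MS}, with the difference that the derivatives of one form cannot be chosen independently.

\section{Overview of the main results}\label{sec.overview}

Manifolds and supermanifolds may be smooth, real analytic or complex analytic, and $\K$ denotes the corresponding field. The higher antibrackets of a differential operator $\Delta$ with $\Delta(1)=0$ are
\begin{equation}\label{equ.phi}
\Phi^n_\Delta(a_1,\ldots,a_n)=[\cdots[[\Delta,a_1],a_2],\ldots,a_n](1).
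\end{equation}
If $\Delta$ has order $k$, the hierarchy ends with $\Phi^k_\Delta$, which is a derivation in each argument and carries the same information as the principal symbol of $\Delta$. In coordinates $x^v$, $v\in V$, the symbol is a form $H(x,p)$ of degree $k$ in variables $p_v$ of the same parity as $x^v$. In a similar way, a $k$-vector field on an ordinary manifold is a form of degree $k$ in odd variables $p_v$.

Let $S=\bigoplus_j S^j$ be the free commutative superalgebra over $\K$ on finitely many even or odd variables $p_v$, graded by polynomial degree. Let $H\in S^k$ be even or odd, and write $\de_v=\de/\de p_v$ and $H_v=\de_vH$. A \emph{syzygy of degree $j$} of $H$ is a derivation
\[ G=\sum_v G_v\de_v,\qquad G_v\in S^j,\qquad\text{such that}\qquad \sum_vG_vH_v=0 .\]
Supercommutativity gives the syzygies
\[ K_{vw}=H_v\de_w-(-1)^{|H_v||H_w|}H_w\de_v \]
of degree $k-1$, where $|\cdot|$ denotes parity.

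\begin{Definition}
The form $H\in S^k$ is \emph{regular} if each of its syzygies of degree at most $k$ is an $S$-linear combination of the $K_{vw}$.
\end{Definition}

The name refers to regular sequences, not to constancy of rank. For $k=2$ regularity is the usual nondegeneracy. For every $k$ it can be decided by computing the ranks of finitely many matrices.

\begin{Theorem}\label{thm.operator}
Let $\Delta$ be an odd differential operator of order $k\ge3$ on a supermanifold, with $\Delta^2=0$. If its principal symbol is regular at a point $m$, then near $m$ there exist coordinates and an even function $\sigma$ such that
\[ \Delta=e^{-\sigma}\circ\Delta_0\circ e^{\sigma}, \]
where $\Delta_0$ has constant coefficients. The coordinates are unique up to an affine transformation, and $\sigma$ is unique up to an affine function.
\end{Theorem}

Conversely, every odd operator with constant coefficients has square zero. Thus the theorem describes all local solutions of $\Delta^2=0$ with regular symbol.

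\begin{Theorem}\label{thm.poisson}
Let $k\ge4$ be even, and let $P=P_k+P_{k-2}+\cdots+P_0$ be a sum of multivector fields of the indicated degrees on an ordinary manifold, with Schouten bracket $[P,P]=0$. If $P_k$ is regular at a point $m$, then near $m$ there exist coordinates, unique up to an affine transformation, in which all the $P_j$ have constant coefficients.
\end{Theorem}

It is not obvious that a single regular form of degree $k\ge3$ exists. Our main algebraic result says that almost all forms are regular.

\begin{Theorem}\label{thm.generic}
There is an absolute constant $C$ such that, for every $k\ge3$ and every
\[ N\ge 3k+C\log k, \]
the regular forms are a Zariski open dense subset of each of the following spaces:
\begin{enumerate}\itemsep=0pt
\item[$1)$] the forms of degree $k$ in $N$ odd variables;
\item[$2)$] for $N=2n$, the odd forms of degree $k$ in $n$ even and $n$ odd variables.
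\end{enumerate}
\end{Theorem}

The term $3k$ cannot be lowered in the first case. Below it the conclusion of Theorem~\ref{thm.poisson} fails, whatever the value of the tensor at the point.

\begin{Proposition}\label{prop.sharp}
Let $k\ge8$ be even and $k+5\le N<3k$. Every element of $\bigwedge^k\K^N$ is the value at the origin of a $k$-vector field $P$ with $[P,P]=0$ that does not have constant coefficients in any chart around the origin.
\end{Proposition}

We record three consequences. The first describes the entire hierarchy of antibrackets: it is a constant hierarchy, twisted by a solution of the quantum master equation.

\begin{Corollary}\label{cor.hierarchy}
In Theorem~\ref{thm.operator} assume that $\Delta(1)=0$. Then $\Delta_0(e^\sigma)=0$ and
\[ \Phi^n_\Delta(a_1,\ldots,a_n)=\sum_{i=0}^{k-n}\frac1{i!}\,
\Phi^{n+i}_{\Delta_0}(\underbrace{\sigma,\ldots,\sigma}_{i},a_1,\ldots,a_n).\]
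\end{Corollary}

The other two have no analogue for $k=2$, where the local symmetries depend on an arbitrary function.

\begin{Corollary}\label{cor.quantization}
Let $H$ be an odd, everywhere regular symbol of degree $k\ge3$ on a supermanifold, whose Poisson bracket $\{H,H\}$ vanishes. Then $H$ is the symbol of a canonical, globally defined, odd operator of square zero. The only local vector fields preserving $H$ are the infinitesimal translations of the coordinates in which $H$ is constant.
\end{Corollary}

\begin{Corollary}\label{cor.torus}
Let a compact connected smooth manifold carry an everywhere regular $k$-vector field $P$, with $k\ge4$ even and $[P,P]=0$. Then it is finitely covered by a torus on which $P$ is translation invariant.
\end{Corollary}

We make no claim about nonregular symbols, and we do not compute $C$. For multivector fields the range $3k\le N<3k+C\log k$ remains open. In dimension $n|n$ we do not know whether the coefficient $3$ is optimal.

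\section{The Koszul complex of a symbol}

Given $H\in S^k$, introduce variables $y^v$ of parity opposite to that of $H_v$, and let $Y^i$ be the space of forms of degree $i$ in the $y^v$. Let $\delta$ be the odd derivation of $S[y]$ with $\delta p_v=0$ and $\delta y^v=\pm H_v$, for any fixed choice of signs. Then $\delta^2=0$, and we have complexes
\begin{equation}\label{equ.complex}
S^{j-k+1}\otimes Y^2\xrightarrow{\ \delta\ }S^j\otimes Y^1\xrightarrow{\ \delta\ }S^{j+k-1}.
\end{equation}
Up to signs, the cycles in the middle are the syzygies of degree $j$, and $\delta(y^vy^w)$ is $K_{vw}$. Hence $H$ is regular if and only if \eqref{equ.complex} is exact for every $j\le k$.

\begin{Lemma}\label{lem.open}
Regularity is a Zariski open condition. If $H'$ and $H''$ are regular forms of the same degree and parity in disjoint sets of variables, then $H'+H''$ is regular.
\end{Lemma}

\begin{proof}
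Exactness of \eqref{equ.complex} means that the sum of the two ranks is at least the dimension of the middle term, which is an open condition. The complex $(S[y],\delta)$ of $H'+H''$ is the tensor product of those of $H'$ and $H''$. By the K\"unneth formula, its homology of $y$-degree one is spanned by products in which one factor has $y$-degree one. That factor has $p$-degree greater than $k$.
\end{proof}

From now until the end of Section~\ref{sec.darboux} we treat two settings together:
\begin{enumerate}\itemsep=0pt
\item[(A)] $H$ is an odd symbol of degree $k\ge3$ on a supermanifold, and $\{-,-\}$ is the Poisson bracket, normalized to give the symbol of a supercommutator;
\item[(B)] $H$ is a multivector field of even degree $k\ge4$ on an ordinary manifold, and $\{-,-\}$ is the Schouten bracket.
\end{enumerate}
Fix coordinates at $m$ and let $\Oh$ be the local ring of germs of functions, so that $H\in\Oh\otimes S^k$. In both settings $y^v$ has the parity of $x^v$. On $\Oh\otimes S[y]$ define
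\[ \delta=\sum_v\{H,x^v\}\frac{\de}{\de y^v},\qquad D=\sum_vy^v\frac{\de}{\de x^v}, \]
and note that $\{H,x^v\}=\pm H_v$. The coordinate formula for the bracket gives
\begin{equation}\label{equ.bracket}
\{H,H\}=2\,\delta DH,\qquad\text{and}\qquad \{H,b\}=\delta Db\quad\text{if $H$ is constant},
\end{equation}
for $b\in\Oh\otimes S$. Here and below, ``constant'' means having constant coefficients.

\begin{Lemma}\label{lem.local}
Assume that $H$ is regular at $m$. Then the complexes \eqref{equ.complex}, with coefficients in $\Oh$, are exact for $j\le k$. Moreover $\delta$ is injective on $\Oh\otimes S^j\otimes Y^1$ for $j\le k-2$, and on $\Oh\otimes S^1\otimes Y^2$.
\end{Lemma}

\begin{proof}
The complexes consist of free modules of finite rank and are exact modulo the maximal ideal. Lifting bases, we split the middle module as $B_1\oplus B_2$, where $B_1$ is spanned by boundaries and $\delta|_{B_2}$ is injective modulo the maximal ideal, hence injective. This proves exactness. For $j\le k-2$ the left term vanishes, which gives the first injectivity statement. Finally, let $\gamma\in\Oh\otimes S^1\otimes Y^2$ satisfy $\delta\gamma=0$. Then every $\de\gamma/\de y^v$ is a cycle in $\Oh\otimes S^1\otimes Y^1$. Since $1\le k-2$, all of them vanish, and so $\gamma=0$.
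\end{proof}

\begin{Lemma}\label{lem.poincare}
Assume that $H$ is constant and regular, and let $b\in\Oh\otimes S^j$ satisfy $\{H,b\}=0$. If $j\le k-2$, then $b$ is constant. If $j=k-1$, then $b=b_0+\{H,\sigma\}$ with $b_0$ constant and $\sigma\in\Oh$.
\end{Lemma}

\begin{proof}
By \eqref{equ.bracket} we have $\delta Db=0$. For $j\le k-2$, Lemma~\ref{lem.local} gives $Db=0$. For $j=k-1$ it gives $Db=\delta c$ with $c\in\Oh\otimes Y^2$, that is,
\[ \frac{\de b}{\de x^v}=(-1)^{|x^v|}\,\delta\frac{\de c}{\de y^v}\qquad\text{for every }v. \]
So the image of $b$ in $\Oh\otimes\big(S^{k-1}/\delta Y^1\big)$ is constant, and we can write $b=b_0+\delta\alpha$ with $b_0$ constant and $\alpha=\sum_wy^w\alpha_w$, $\alpha_w\in\Oh$. Since $\delta$ is injective on $\Oh\otimes Y^1$, the displayed formula gives $\de\alpha/\de x^v=\de c/\de y^v$. Therefore
\[ \frac{\de\alpha_w}{\de x^v}=\frac{\de}{\de y^v}\frac{\de}{\de y^w}\,c \]
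is supersymmetric in $v,w$. By the Poincar\'e lemma $\alpha=D\sigma$, and then $\delta\alpha=\{H,\sigma\}$.
\end{proof}

\section{Proof of Theorems \ref{thm.operator} and \ref{thm.poisson}}\label{sec.darboux}

We first put the top bracket in normal form.

\begin{Lemma}\label{lem.flat}
In either setting, assume that $\{H,H\}=0$ and that $H$ is regular at $m$. Then near $m$ there is a unique torsion-free connection $\nabla$ with $\nabla H=0$, and it is flat. Consequently $H$ is constant in suitable coordinates, which are unique up to an affine transformation.
\end{Lemma}

\begin{proof}
The Christoffel symbols of a torsion-free connection are supersymmetric in their lower indices. We may therefore collect them in an element $\gamma\in\Oh\otimes S^1\otimes Y^2$, regarded as an even quadratic vector field in the variables $y$ that depends on the parameters $x$. The covariant derivative is then
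\[ \nabla b=Db+\{\gamma,b\}_y, \]
where $\{-,-\}_y$ is the bracket in the variables $(y,p)$. In particular $\nabla H=DH-\delta\gamma$. By \eqref{equ.bracket} the element $DH$ is a cycle. By Lemma~\ref{lem.local} the equation $\delta\gamma=DH$ has exactly one solution, which by uniqueness has the required parity.

For any vector fields $X,X'$, the curvature endomorphism $R(X,X')$ acts on $\Oh\otimes S$ as a derivation $\sum G_v\de_v$ with $G_v\in\Oh\otimes S^1$. It annihilates the parallel tensor $H$, so it vanishes by Lemma~\ref{lem.local}. A flat connection has a local parallel frame; for this and for the Frobenius theorem on supermanifolds see \cite[Chapter~3]{DM}. As the torsion is zero, the fields of the frame supercommute, so they are the coordinate fields of a chart. In this chart $H$ is constant.

Conversely, if $H$ is constant in some chart, the trivial connection of that chart equals $\nabla$ by uniqueness. Two such charts thus differ by an affine transformation.
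\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.operator}]
The symbol $H$ of $\Delta$ satisfies $\{H,H\}=0$, and we use the coordinates of Lemma~\ref{lem.flat}. Suppose that $\Delta=\Delta'+R$, where $\Delta'$ is odd and constant with symbol $H$, and $R$ has order at most $j<k$. Let $b\in\Oh\otimes S^j$ be the symbol of order $j$ of $R$. Constant operators supercommute, so
\[ 0=\Delta^2=[\Delta',R]+\tfrac12[R,R]. \]
The last term has order at most $2j-1<k+j-1$. Hence $\{H,b\}=0$.

We start with $j=k-1$. By Lemma~\ref{lem.poincare} we have $b=b_0+\{H,\sigma\}$, and we can take $\sigma$ even because $b$ and $H$ are odd. Modulo operators of order at most $k-2$,
\[ e^{\sigma}\Delta e^{-\sigma}\equiv\Delta-[\Delta,\sigma]. \]
So the terms of orders $k$ and $k-1$ of $\Delta_0=e^\sigma\Delta e^{-\sigma}$ are constant. Now apply the same argument to $\Delta_0$ for $j=k-2,\ldots,0$. At each step Lemma~\ref{lem.poincare} shows that $b$ is already constant.

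The uniqueness of the coordinates is part of Lemma~\ref{lem.flat}. If $\Delta_0$ and $e^\tau\Delta_0e^{-\tau}$ are both constant, so is $\{H,\tau\}$. The $H_v$ are linearly independent, hence the first derivatives of $\tau$ are constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.poisson}]
We have $[P_k,P_k]=0$, and we use the coordinates of Lemma~\ref{lem.flat} for $H=P_k$. Let $j\le k-2$, and suppose that $P_i$ is constant for all $i>j$. The component of degree $k+j-1$ of $[P,P]$ is then $2[P_k,P_j]$, since its other summands are brackets of constant fields. By Lemma~\ref{lem.poincare}, $P_j$ is constant.
\end{proof}

\begin{proof}[Proof of the corollaries]
An odd constant operator annihilates $1$, and $\Delta(1)=e^{-\sigma}\Delta_0(e^\sigma)$. Corollary~\ref{cor.hierarchy} now follows from \eqref{equ.phi} and the expansion
\[ e^{-\sigma}\Delta_0e^{\sigma}=\Delta_0+[\Delta_0,\sigma]+\tfrac1{2!}[[\Delta_0,\sigma],\sigma]+\cdots . \]

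For Corollary~\ref{cor.quantization}, substitute $\de/\de x^v$ for $p_v$ in $H$ in each chart of Lemma~\ref{lem.flat}. The resulting operators have square zero, and they agree on overlaps because the transition maps are affine. The assertion on vector fields is the case $j=1$ of Lemma~\ref{lem.poincare}.

In Corollary~\ref{cor.torus} the local connections glue, by uniqueness. The holonomy group lies in the stabilizer of $P(m)$. This is a real algebraic group whose Lie algebra consists of syzygies of degree one, so it is finite. Hence $\nabla$ is the Levi-Civita connection of a flat metric. By Bieberbach's theorem, a compact connected flat Riemannian manifold is finitely covered by a flat torus, and there parallel tensors are translation invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.sharp}]
Let $Q\in\bigwedge^k\K^N$. Let $U$ be the space of forms $B$ of degree $k$ in $p_2,\ldots,p_N$ with $(\de_1Q)B=0$. As $\de_1Q$ does not involve $p_1$, we have
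\[ \dim U\ge\binom{N-1}{k}-\binom{N-1}{2k-1}. \]
This number exceeds $N^2$. Indeed, for $N\le2k$ it is at least $\binom{N-1}{4}-1$, and $N\ge13$. For $2k<N<3k$ it is at least
\[ \binom{N-1}{k}-\binom{N-1}{k-1}\ge\frac1{k+1}\binom{2k}{k}>9k^2 . \]
So there is a $B\in U$ outside $\mathfrak{gl}_N\cdot Q$. By \eqref{equ.bracket}, the field $P=Q+x^1B$ satisfies $[P,P]=\pm2(\de_1Q)B=0$. If $P$ were constant in some chart, the Jacobian matrices of the change of coordinates would give a smooth curve $g(t)\in GL_N$ with $g(0)=1$ and $Q+tB=g(t)Q$. Differentiating gives $B\in\mathfrak{gl}_N\cdot Q$, a contradiction.
\end{proof}

\section{Block configurations}\label{sec.blocks}

We now give a combinatorial criterion for regularity. Fix $k\ge3$ and a finite ordered set $V$ of even and odd points, which index the variables. For $f\subset V$ let $p_f$ be the ordered product of the $p_v$ with $v\in f$, and write $f-v=f\setminus\{v\}$.

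\begin{Definition}
A \emph{block} is a nonempty set $W\subset V$ together with $|W|$ subsets of $W$ of cardinality $k$, called its \emph{edges}, whose characteristic functions are a basis of $\Q^W$. A \emph{configuration} is a finite family of blocks such that any two edges, of the same or of different blocks, share at most $k-2$ points, and all the monomials $p_e$ of the edges have the same parity. Its form is $H=\sum_ep_e$.
\end{Definition}

A \emph{facet} is a set $e-v$, where $e$ is an edge and $v\in e$. It determines $e$, $v$ and the block of $e$, and we say that it \emph{belongs} to that block. Every point of a block lies in one of its edges.

Let $v,w\in V$ and $u\in V\cup\{*\}$. These three need not be distinct. We put $p_*=1$, and we ignore $*$ when it is listed as an element of a set. A \emph{link of type $(u,v,w)$} is an ordered pair of blocks $(W,W')$ with $v\in W$ and $w\in W'$, such that
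\begin{itemize}\itemsep=0pt
\item the sets $W-v$, $W'-w$ and $\{u,v,w\}$ are pairwise disjoint;
\item every facet contained in $(W-v)\cup(W'-w)\cup\{u\}$ belongs to $W$ or to $W'$.
\end{itemize}
These links form a bipartite graph $\Gamma(u,v,w)$. Its \emph{left nodes} are the blocks that occur as first members of links, and its \emph{right nodes} are those that occur as second members. The two sides are regarded as disjoint even when $v=w$. Exchanging them gives $\Gamma(u,w,v)$.

\begin{Theorem}\label{thm.criterion}
The form of a configuration is regular if the following conditions hold.
\begin{enumerate}\itemsep=0pt
\item[\rm(C1)] Every graph $\Gamma(u,v,w)$ is connected.
\item[\rm(C2)] For every $v\in V$ and every $T\subset V$ with $|T|\le k$, there is a block $W\ni v$ such that: $W-v$ is disjoint from $T$; every facet contained in $T\cup(W-v)$ is contained in $T$ or belongs to $W$; and $W$ is a left node of $\Gamma(u,v,w)$ whenever $u\in T\cup\{*\}$ and $T$ contains a facet $e'-w$.
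\end{enumerate}
\end{Theorem}

\begin{proof}
Let $G$ be a syzygy of degree $j\le k$, and denote by $G_v[g]$ the coefficient in $G_v$ of a nonzero monomial $g$. Each nonzero monomial $\mu$ gives an equation, namely that its coefficient in $\sum G_vH_v$ vanishes. This equation has one summand $\pm G_v[\mu/p_{e-v}]$ for every facet $e-v$ contained in the support of $\mu$.

\smallskip
\emph{Step 1: reduction to special coefficients.} Call $G_v[g]$ \emph{ordinary} if $p_v^2$ does not divide $g$, and $g$ is not $\pm p_{e'}$ for an edge $e'\ni v$. Let $W$ be the block that (C2) gives for $v$ and the support $T$ of $g$. We claim that an ordinary coefficient $G_v[g]$ is a linear combination of the numbers
\begin{equation}\label{equ.special}
G_w[p_up_e/p_v],\qquad\text{where }g=\pm p_up_{e'-w},\quad e\text{ is an edge of }W,\quad p_v\mid p_up_e .
\end{equation}
Since $\deg g\le k$, every facet $e'-w\subset T$ does give a factorization $g=\pm p_up_{e'-w}$.

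If $p_v\nmid g$, choose an edge $e\ni v$ of $W$ and take $\mu=gp_{e-v}$. The facets in the support of $\mu$ are $e-v$ and those contained in $T$, which proves the claim in this case.

If $g=hp_v$ with $p_v\nmid h$, take $\mu=hp_e$ for every edge $e$ of $W$. The facets in the support of $\mu$ are those of $e$, and some of those contained in $T$. So $\sum_{z\in e}G_z[hp_z]$ is a linear combination of the numbers \eqref{equ.special}. Because the edges of $W$ form a basis, we can solve these equations for $G_v[hp_v]$. The claim is proved.

A facet has at least two points. Hence there is no nonzero syzygy of degree at most one.

\smallskip
\emph{Step 2: one constant for each graph.} In this step $j\ge k-1$. We take $u=*$ if $j=k-1$, and $u\in V$ if $j=k$. Let $(W,W')$ be a link of type $(u,v,w)$ and let $e'\ni w$ be an edge of $W'$.

(i) Suppose $u\ne v,w$. For an edge $e\ni v$ of $W$, the monomial $p_up_{e-v}p_{e'-w}$ contains exactly two facets. Its equation is
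\begin{equation}\label{equ.link}
G_w[p_u\,\de_vp_e]=-(-1)^{|H_v||H_w|}\,G_v[p_u\,\de_wp_{e'}].
\end{equation}
By (C1) the left side has the same value $\kappa(u,v,w)$ for all left nodes $W$ and all their edges $e\ni v$. Moreover
\begin{equation}\label{equ.symmetry}
\kappa(u,v,w)=-(-1)^{|H_v||H_w|}\,\kappa(u,w,v).
\end{equation}

(ii) Suppose $u=v\ne w$, and put $h=\de_wp_{e'}$. For every edge $e$ of $W$, the monomial $hp_e$ gives
\begin{equation}\label{equ.diagonal}
\sum_{z\in e}G_z[hp_z]=-(-1)^{|H||H_w|}\,G_w[p_e].
\end{equation}
This system has a unique solution, and its right side does not involve $W'$ or $e'$. By (C1), the coefficient $G_v[(\de_wp_{e'})p_v]$ therefore has the same value $\kappa(v,v,w)$ for all right nodes $W'$ and all their edges $e'\ni w$.

\smallskip
\emph{Step 3: the constants determine $G$.} Suppose that all constants of Step 2 vanish; there are none if $j\le k-2$. Then the numbers \eqref{equ.special} vanish. Indeed, $W$ is a left node of $\Gamma(u,v,w)$ by (C2), the case $u=v=w$ is excluded for an ordinary coefficient, and three cases remain.
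\begin{itemize}\itemsep=0pt
\item If $u\ne v,w$, the number is $\pm\kappa(u,v,w)$.
\item If $u=w\ne v$, then $W$ is a right node of $\Gamma(w,w,v)$, and the number is $\pm\kappa(w,w,v)$.
\item If $u=v\ne w$, the number is $\pm G_w[p_e]$. A link $(W,W')$ of type $(v,v,w)$ is also of type $(z,z,w)$ for every $z\in W$, so the left side of \eqref{equ.diagonal} vanishes.
\end{itemize}
Thus every ordinary coefficient is zero.

If $j=k$, consider next a link $(W,W')$ of type $(v,v,v)$, and edges $e$ of $W$ and $e'$ of $W'$ through $v$. The monomial $p_vp_{e-v}p_{e'-v}$ contains only facets of $e$ and of $e'$. Those other than $e-v$ and $e'-v$ contribute ordinary coefficients. So \eqref{equ.link} holds with $u=v=w$ as well, and it defines constants $\kappa(v,v,v)$ that satisfy \eqref{equ.symmetry}.

Suppose that these vanish too. Given any edge $e'\ni v$, apply (C2) to $T=e'$, and choose an edge $e\ni v$ of the resulting block. That block is a left node of $\Gamma(v,v,v)$, and the same monomial gives $G_v[p_{e'}]=\pm G_v[p_e]=0$.

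Only the coefficients $G_v[g]$ with $p_v^2\mid g$ are left. Take $W$ from (C2), an edge $e\ni v$ of $W$, and $\mu=gp_{e-v}$. Apart from $\pm G_v[g]$, the summands of the equation are $\pm G_z[gp_z/p_v]$ with $z\in e-v$, and terms $\pm G_w[p_up_{e-v}]$ whose monomial is square-free. All of them are already known to vanish. Hence $G=0$.

\smallskip
\emph{Step 4: dimension count.} We have shown that there are no nonzero syzygies of degree $j\le k-2$. For $j=k-1,k$, Step 3 and \eqref{equ.symmetry} bound the dimension of the space of syzygies by the number of pairs $(u,\{v,w\})$ in which either $v\ne w$, or $v=w$ and $H_v$ is odd. The same pairs index the syzygies $p_uK_{vw}$.

These are linearly independent. In a linear relation among them, the coefficient of each $\de_w$ is an identity $\sum_v\ell_{vw}H_v=0$ with $\deg\ell_{vw}\le1$, so that $\ell_{vw}=0$ by Step 1. They therefore span all syzygies of degree $j$.
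\end{proof}

We shall use two kinds of blocks. An edge $e$ is called odd if $p_e$ is odd.

\begin{Lemma}\label{lem.blocks}
\begin{enumerate}\itemsep=0pt
\item[$1)$] For every $k\ge3$ and every sufficiently large prime $\ell$, there is a block with $\ell$ odd points, and a block with $\ell$ even and $\ell$ odd points whose edges are odd. In both, two edges share at most one point.
\item[$2)$] There is an absolute constant $\ell_0$ with the following property. Let $W$ consist of $k+3\ge\ell_0$ points, which are either all odd or include at least $\ell_0$ points of each parity. Then $W$ has a block structure in which two edges share at most $k-2$ points. In the second case the edges can be taken odd.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Choose $2k$ residues modulo $\ell$ whose nonzero differences are all distinct, for instance powers of $2$. Split them into two sets $A,A'$ of size $k$. Two different translates of these sets share at most one point. Recall that a polynomial $f\in\Z[t]$ with $\ell\nmid f(1)$ does not vanish at any $\ell$th root of unity $\zeta$, as one sees by reducing modulo $1-\zeta$.

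For the first block take $W=\Z/\ell$, with the translates of $A$ as edges. The incidence matrix is the circulant of a polynomial with $f(1)=k$, so it is invertible.

For the second take an even and an odd copy of $\Z/\ell$. Lift $A$ to a set with one odd point and $A'$ to a set with three odd points, and take all their translates. The incidence matrix is a $2\times2$ matrix of circulants. The corresponding $2\times2$ determinant is a polynomial with $f(1)=\pm\big(3(k-1)-(k-3)\big)=\pm2k$, so the incidence matrix is again invertible.

2) We first construct $|W|$ triples that form a basis of $\Q^W$ and pairwise share at most one point. Start from part 1) in degree three, with a fixed prime $\ell_0\ge11$, and add the other points one at a time. With each new point add one triple, made of that point and two earlier points that lie in no common triple. This preserves both properties.

When there are $a$ even and $b$ odd points, the triples cover $3(a+b)$ pairs. In the purely odd case this is less than $\binom b2$. In the mixed case it is less than both $ab$ and $\binom a2+\binom b2$, so an uncovered pair of either parity is available. We can thus make all the triples odd or, by exchanging the roles of the two parities, all even.

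Take as edges the complements of the triples in $W$, choosing the parity of the triples so that the edges are odd in the mixed case. Two edges share at most $k+3-5$ points. If $c\in\Q^W$ has sum zero on every edge, then its sum on every triple is $s=\sum_{z\in W}c_z$. Hence $c$ is the constant $s/3$. This gives $s=(k+3)s/3$, and so $c=0$.
\end{proof}

\section{Proof of Theorem \ref{thm.generic}}

Let $V$ consist of $N$ odd points, or of $N/2$ points of each parity. By Lemma~\ref{lem.open} it is enough to find one regular form, which in the second case must be odd. We give a greedy construction for each fixed $k$, and then a random construction that gives the stated bound for large $k$.

\subsection{Fixed order}

\begin{Lemma}\label{lem.fixed}
For every $k\ge3$ such a regular form exists for all sufficiently large $N$.
\end{Lemma}

\begin{proof}
Fix the appropriate block from part 1) of Lemma~\ref{lem.blocks}. Let $q$ be its size and put $d=2q+2$. We place copies of it in $V$ so that every point lies in at least $d$ of them, and the incidence graph of points and blocks has no cycle of length at most $8$.

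To do so, take each $v\in V$ in turn and add $d$ blocks through $v$, one at a time. Choose the other $q-1$ points of the new block with the required parities, so that all its points are at mutual distance greater than $8$ in the current incidence graph. Use only points that have been chosen in this auxiliary role fewer than $4dq$ times. The last restriction excludes at most $N/4$ points. It also bounds all degrees, so the distance restriction excludes a number of points that is bounded in terms of $k$. The choices are therefore possible for large $N$. Two blocks share at most one point, so we obtain a configuration.

For $Z\subset V$, call a block $W\ni v$ \emph{remote from $Z$ at $v$} if no point of $W-v$ lies in $Z$ or in a common block with a point of $Z-v$. If $W$ is not remote, there is a path of length at most $4$ from $v$ through $W$ to a point of $Z-v$. Such a path is determined by its endpoints, so at most $|Z|$ blocks through $v$ fail to be remote. If $W$ is remote, every facet that is contained in $Z\cup W$ and meets $W-v$ is contained in $W$. As it has at least two points, it belongs to $W$.

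To prove (C2), let $Z$ consist of $T$ and of all $w$ such that $T$ contains a facet $e'-w$. Then $|Z|\le2k<d$, and we choose $W$ remote from $Z$ at $v$. This gives the first two requirements. For $u,w$ as in the third, choose $W'$ remote from $W\cup\{u\}$ at $w$. Then $(W,W')$ is a link of type $(u,v,w)$.

To prove (C1), let $(W_1,W_1')$ and $(W_2,W_2')$ be links of type $(u,v,w)$. Every facet contained in $(W_i-v)\cup\{u\}$ belongs to $W_i$, because $W_i'$ meets this set in at most one point. Choose $W'$ remote from $W_1\cup W_2\cup\{u\}$ at $w$. Then $(W_1,W')$ and $(W_2,W')$ are both links, so the graph is connected. Theorem~\ref{thm.criterion} now applies.
\end{proof}

\subsection{Large order}

We use three standard results.

First, the Chernoff bounds. If $X$ is a sum of independent random variables with values in $[0,1]$ and $\E X=\nu$, then for $0<\epsilon\le1$ and $t>0$
\begin{equation}\label{equ.chernoff}
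\Pr(|X-\nu|\ge\epsilon\nu)\le2e^{-\epsilon^2\nu/3},\qquad \Pr(X\ge t)\le(e\nu/t)^t .
\end{equation}

Second, the matrix Chernoff bound \cite[Theorem~1.1]{Tr}, in the following special case. Let $\xi_1,\ldots,\xi_s$ be independent, identically distributed vectors in a Euclidean space of dimension $d$, with $\|\xi_i\|^2\le R$ and $\|\E\,\xi_i\xi_i^*\|\le\nu$. Then
\begin{equation}\label{equ.matrix}
\Pr\Big(\Big\|\frac1s\sum_i\xi_i\xi_i^*\Big\|\ge\frac65\,\nu\Big)\le d\,e^{-s\nu/(75R)}.
\end{equation}
The cited statement has $\|\E\,\xi_i\xi_i^*\|=\nu$; one reduces to that case by adding deterministic summands.

Third, the spectrum of the Kneser graph \cite{Lo}. For $n\ge 2t$, the disjointness graph on the $t$-subsets of an $n$-set has eigenvalues $(-1)^i\binom{n-t-i}{t-i}$, $0\le i\le t$, where $i=0$ corresponds to the constant functions.

\medskip
In the rest of this section $C_0$ is a large absolute constant, $k$ tends to infinity, and
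\[ 3k+C_0\log k\le N\le7k . \]
The constants implicit in $O(\cdot)$, and the positive constants denoted by $c$, are independent of $k$, $N$ and $C_0$. Put
\[ q=k+3,\qquad r=\sqrt k,\qquad \lambda=\binom{N-k}{k}\Big/\binom Nk,\qquad L=\lceil k^{10}/\lambda\rceil . \]
Since $N\ge3k$ we have $\lambda\ge2^{-k}$. The numbers $k$, $N-2k$ and $N/2-k$ all have the order of $N$. So shifting the arguments of $\binom Nk$, $\binom{N-k}k$ or $\binom{N/2}k$ by bounded amounts changes them by bounded factors.

Let $W_1,\ldots,W_L$ be independent, uniformly distributed $q$-subsets of $V$. Given a $q$-set $T$, say that $W_j$ is \emph{close} to $T$ if $|W_j\setminus T|\le r$. Say that $W_i$ is \emph{spoiled} for $T$ if, for some $j\ne i$,
\begin{equation}\label{equ.spoiled}
|W_i\cap T|\le1,\qquad |W_j\setminus T|>r,\qquad |W_j\setminus(T\cup W_i)|\le4 .
\end{equation}

\begin{Lemma}\label{lem.random}
With probability tending to $1$, all of the following hold.
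\begin{enumerate}\itemsep=0pt
\item[\rm(a)] For each $q$-set $T$, at most one $W_j$ is close to $T$.
\item[\rm(b)] If $V$ has points of both parities, each $W_i$ has at least $\ell_0$ points of each parity.
\item[\rm(c)] For each $v\in V$ and each $Z\subset V$ with $|Z|\le q+5$, at least $ck^{10}$ of the $W_i$ contain $v$ and satisfy $(W_i-v)\cap Z=\varnothing$.
\item[\rm(d)] For each $q$-set $T$, only $O(k^2)$ of the $W_i$ are spoiled for $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Two sets close to the same $T$ satisfy $|W_i\setminus W_j|\le2r$. The probability that some pair does so is at most
\[ \frac{L^2e^{o(k)}}{\binom Nk}=\frac{e^{o(k)}}{\lambda\binom{N-k}{k}}\le\frac{2^ke^{o(k)}}{\binom{2k}{k}}\longrightarrow0 . \]

(b) The probability of failure is at most
\[ k^{O(1)}L\binom{N/2}{k}\Big/\binom Nk=k^{O(1)}\binom{N/2}{k}\Big/\binom{N-k}{k}\le k^{O(1)}(3/4)^k . \]

(c) Each $W_i$ has the required property with probability at least $c\lambda$. Apply \eqref{equ.chernoff} to the at most $N2^N$ pairs $(v,Z)$.

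(d) Fix $T$. Let $\beta(W_j)$ be the conditional probability of \eqref{equ.spoiled}, given $W_j$. We have $\Pr(|W_i\cap T|\le1)\le k^{O(1)}\lambda$. Given $W_i\cap T$, the probability that $W_i$ contains $t$ prescribed points outside $T$ is at most $(q/(N-q))^t\le2^{-t}$. Hence
\[ \beta(W_j)\le k^{O(1)}\lambda\,2^{-r}. \]
On the other hand, at most $k^{O(1)}\binom{2k}k$ sets of size $q$ have all but at most four of their points in a given set of size at most $2q$. Conditioning on $W_i$, we get
\[ L\,\E\beta(W_j)\le k^{O(1)}\frac{\binom{2k}{k}}{\binom Nk}
=k^{O(1)}\lambda\,\frac{\binom{2k}{k}}{\binom{N-k}{k}}
\le k^{O(1)}\lambda\,(2/3)^{\min(N-3k,\,k)} . \]
Put $\beta_0=1/(LN)\ge k^{-O(1)}\lambda$. If $C_0$ is large enough, then for large $k$ both displayed bounds are at most $\beta_0$. This is where the logarithmic term is needed.

Split the indices into two classes $I,J$. Apply the second inequality in \eqref{equ.chernoff} to the variables $\beta(W_j)/\beta_0$. Outside an event of probability at most $(e/N)^N$, it gives
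\[ \sum_{j\in J}\beta(W_j)\le N\beta_0=1/L . \]
Now condition on such a family $(W_j)_{j\in J}$. The number of $i\in I$ that satisfy \eqref{equ.spoiled} for some $j\in J$ is a sum of independent indicators with mean at most $1$. It is therefore at most $N$, outside another event of probability at most $(e/N)^N$.

The binary digits of the indices give $O(\log L)=O(k)$ splittings such that every ordered pair $i\ne j$ lies in $I\times J$ for one of them. A union bound over these splittings and the at most $2^N$ sets $T$ proves (d).
\end{proof}

\begin{Lemma}\label{lem.connected}
Let $X\subset V$ have at most three points, and let $\Omega$ be the set of $(q-1)$-subsets of $V\setminus X$. Let $A$ and $B$ be two independent families of independent uniform elements of $\Omega$, each of size between $cL$ and $L$. Join $a\in A$ to $b\in B$ when they are disjoint. With probability at least $1-e^{-k}$, this bipartite graph remains connected after any deletion of joins that removes at most $k^3$ joins at each node.
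\end{Lemma}

\begin{proof}
Let $\rho\ge c\lambda$ be the probability that two random elements of $\Omega$ are disjoint, so that $\rho|A|,\rho|B|\ge ck^{10}$. Each exceptional event below has probability at most $e^{-k^2}$ for large $k$. By \eqref{equ.chernoff} with $\epsilon=1/k$, we may assume that every element of $\Omega$ is disjoint from $(1+o(1))\rho|A|$ members of $A$ and from $(1+o(1))\rho|B|$ members of $B$.

Give $\Omega$, $A$, $B$ their uniform probability measures, and consider the kernel
\[ \chi(a,b)=\rho^{-1}\mathbf 1_{a\cap b=\varnothing}-1 . \]
By the Kneser spectrum, its operator on $L^2(\Omega)$ has norm $(q-1)/(N-|X|-q+1)\le1/2$. Apply \eqref{equ.matrix} to the vectors $\chi(a,\cdot)\in L^2(\Omega)$, $a\in A$, with $R=1/\rho$ and $\nu=1/4$. It shows that the operator $R_A\colon L^2(\Omega)\to L^2(A)$ with kernel $\chi$ satisfies $\|R_A\|^2\le0.3$.

Fix such an $A$. The vectors $\chi(\cdot,b)\in L^2(A)$ have squared norm at most $3/\rho$, and for uniform $b\in\Omega$ their second moment is $R_AR_A^*$. A second application of \eqref{equ.matrix} shows that the operator $R_{AB}\colon L^2(B)\to L^2(A)$ with kernel $\chi$ satisfies $\|R_{AB}\|\le0.6$.

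Suppose that a deletion as in the statement disconnects the graph. It removes a fraction $o(1)$ of the joins at each node, so every component meets both sides. Choose a component $A_1\cup B_1$ with $\alpha=|A_1|/|A|\le1/2$, and put $\alpha'=|B_1|/|B|$. Counting its joins from both sides gives $\alpha'=(1+o(1))\alpha$. It also shows that each of $A_1\times B_1$, $A_1\times B$ and $A\times B_1$ contains $(1+o(1))\alpha\rho|A||B|$ disjoint pairs. For $f=\mathbf 1_{A_1}-\alpha$ and $f'=\mathbf 1_{B_1}-\alpha'$ we obtain
\[ \langle f,R_{AB}f'\rangle=\alpha(1-\alpha)+o(\alpha)=(1+o(1))\,\|f\|\,\|f'\| . \]
This contradicts $\|R_{AB}\|\le0.6$.
\end{proof}

\begin{Lemma}\label{lem.large}
With probability tending to $1$, the sets $W_i$, equipped with the edges of part~$2)$ of Lemma~\ref{lem.blocks}, are a configuration that satisfies {\rm(C1)} and {\rm(C2)}.
\end{Lemma}

\begin{proof}
We use properties (a)--(d) of Lemma~\ref{lem.random}. The block structures exist by (b). By (a), different blocks share fewer than $q-r\le k-2$ points, so we have a configuration. Each facet omits exactly four points of its block. Consequently:
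\begin{itemize}
\item[$(\dagger)$] if $T'$ is a $q$-set, and $W$ is a block with $|W\cap T'|\le1$ that is not spoiled for $T'$, then every facet contained in $T'\cup W$ belongs to $W$ or to the block close to $T'$, if there is one.
\end{itemize}

We prove (C1), and at the same time identify the nodes of $\Gamma(u,v,w)$. Put $X=\{u,v,w\}$. Let $A$ be the family of blocks with $W\cap X=\{v\}$, and $B$ the family of blocks with $W'\cap X=\{w\}$. Every link is a pair in $A\times B$ that is disjoint outside $X$.

Fix $W'\in B$. Let $T'=(W'-w)\cup\{u\}$ if $u\ne*$, and $T'=W'$ otherwise. This is a $q$-set, and $W'$ is the block close to it. By $(\dagger)$ and (d), all but $O(k^2)$ of the pairs $(W,W')$ with $W\in A$ that are disjoint outside $X$ are links. The same is true with the two sides exchanged.

Divide the indices $1,\ldots,L$ in advance into three nearly equal parts. By \eqref{equ.chernoff}, with probability at least $1-e^{-k}$, each part contains at least $cL$ members of $A$ and at least $cL$ members of $B$. Conditionally on all the intersections $W_i\cap X$, the sets $W_i\setminus X$ with $|W_i\cap X|=1$ are independent and uniform in $\Omega$.

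If $v\ne w$, Lemma~\ref{lem.connected} applies to $A$ and $B$. If $v=w$, then $A=B$ is the union of its three parts $A^1,A^2,A^3$. We then apply the lemma to the six pairs $(A^i,A^j)$ with $i\ne j$. These pairs join the three left parts and the three right parts in a hexagon. In both cases, apart from the failure of (a)--(d) and an event of probability $O(e^{-k})$, the graph $\Gamma(u,v,w)$ is connected and its left nodes are all the members of $A$. There are only $O(k^3)$ triples $(u,v,w)$, so with probability tending to $1$ this holds for all of them.

For (C2), let $v$ and $T$ be given, and choose a $q$-set $T'\supset T$. If some block $W^*$ is close to $T'$, choose $U\subset W^*\setminus T$ with $|U|=\min(5,|W^*\setminus T|)$. Otherwise put $U=\varnothing$. By (c) and (d) there is a block $W\ni v$, not spoiled for $T'$, such that $W-v$ is disjoint from $T'\cup U$.

By $(\dagger)$, a facet contained in $T\cup(W-v)$ that does not belong to $W$ belongs to $W^*$. It is disjoint from $U$, so $|U|\le4$. Then $U=W^*\setminus T$, and the facet is contained in $T$.

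Finally, suppose that $T$ contains a facet $e'-w$. Its block is close to $T'$, hence equal to $W^*$, and $|W^*\setminus T|\le4$. So $w\in W^*\subset T\cup U$. For every $u\in T\cup\{*\}$ we thus have $W\cap\{u,v,w\}=\{v\}$, and $W$ is a left node of $\Gamma(u,v,w)$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm.generic}. By Lemma~\ref{lem.large} and Theorem~\ref{thm.criterion}, there is a $k_0$ such that regular forms of both kinds exist for $k\ge k_0$ and $3k+C_0\log k\le N\le7k$, with $N$ even in the mixed case.

Let $N_0$ be the least admissible $N$ in this range. Increasing $k_0$, we may assume $2N_0\le7k$. Every admissible $N\ge N_0$ is a sum of admissible numbers in $[N_0,2N_0)$, so Lemma~\ref{lem.open} removes the upper bound on $N$. The finitely many orders $3\le k<k_0$ are covered by Lemma~\ref{lem.fixed}, after replacing $C_0$ by a larger constant $C$. \qed

\end{document}
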